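\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ThE}{\mathrm{Th}_{\exists}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}

\title[The existential AKE principle]{A short proof of the existential Ax--Kochen--Ershov principle in equal characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Anscombe and Fehm that the existential theory of an equicharacteristic henselian nontrivially valued field depends only on that of its residue field. The proof needs nothing beyond textbook valuation theory and the compactness theorem. The theory of tame fields is replaced by a direct deformation of rational valuations of rank one into rational valuations of rank two, followed by an induction on the transcendence degree.
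\end{abstract}

\maketitle

\section{Introduction}

\noindent
We are concerned with the first order properties of a henselian valued field $(K,v)$ that can be read off from its residue field $Kv$ and its value group $vK$. In {\bf residue characteristic zero} all of them can, by the {\em Ax--Kochen--Ershov (AKE) principles}. In {\bf positive characteristic} this is false in general, but existential sentences are better behaved. Denef and Schoutens \cite{DS} showed how to decide them in $\mathbb{F}_q((t))$ assuming resolution of singularities, and Anscombe and Fehm \cite[Theorem 1.1]{AF} proved the following unconditional result (cf.~Corollary \ref{cor:complete}):

\begin{theorem}\label{thm:intro}
Let $F$ be any field, and let $T_F$ be the theory of those equicharacteristic henselian nontrivially valued fields whose residue field satisfies all existential and all universal sentences true in $F$. Then $T_F\models\phi$ or $T_F\models\neg\phi$ for every existential sentence $\phi$ in the language of valued fields.
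\end{theorem}

Their proof uses Kuhlmann's model theory of {\em tame fields} \cite{Ku16}, which rests on two difficult structure theorems for valued function fields: generalized stability \cite{Ku10} and henselian rationality \cite{Ku19}. Ducros and Loeser \cite{DL} have recently reproved the latter by means of stable completions. Another possible starting point is Temkin's inseparable local uniformization \cite{Te}, cf.~\cite[Remark 2.4]{ADF}. We know of no earlier proof of Theorem \ref{thm:intro} that avoids results of this depth.

In this note we give such a proof. Its core is the following statement (cf.~Proposition \ref{prp:main}), in which a valuation is {\em $k$-rational} if it is trivial on $k$ and has residue field $k$:

\begin{proposition}\label{prp:intro}
On a function field in at least two variables over a perfect field $k$, every $k$-rational valuation of rank one is a limit of $k$-rational valuations of rank two.
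\end{proposition}

A valuation of rank at least two is composed of two valuations on extensions of smaller transcendence degree. So Proposition \ref{prp:intro} reduces Theorem \ref{thm:intro} to function fields in one variable, where it is easy. To prove the proposition we never describe a wildly ramified extension. We check only that its decomposition group does not shrink when the valuation is moved in a suitable direction. As this group is a $p$-group, it suffices to check that finitely many Artin--Schreier equations stay unsolvable. No case distinction according to the defect is needed, and no descent of generators to a smaller base field.

The statement of Proposition \ref{prp:intro} is not new. It follows from \cite[Theorem 3]{Ku04}, which Kuhlmann deduced from the AKE principle for tame fields, extending \cite{KP}. Our contribution is its direct proof, which lets us argue in the opposite direction. Several ingredients are borrowed. Moving a valuation along a path in a disc is the strategy of Kedlaya in \cite{Ke}. Passing to rank one and to $p$-groups, and removing $p$-th powers from Artin--Schreier equations, are standard steps, used in particular in \cite{Ku10,Ku19}. The argument with maximal subgroups is modelled on the classical proof that a connected $p$-group cover of the affine line is totally ramified at infinity, cf.~\cite{Ha}. The final use of the Frobenius map is taken from \cite{AF}.

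\section{Valued fields}

\noindent
All valued fields in this note are equicharacteristic, and $p$ is their characteristic exponent. Thus in characteristic zero $p=1$, and `$p$-group' means `trivial group'. We write $\Oo_v$ and $\mm_v$ for the valuation ring of $v$ and its maximal ideal, and we keep the letter $v$ for restrictions of $v$. A valuation $v$ is {\em $k$-rational}, for a subfield $k$, if $\Oo_v=k+\mm_v$. A {\em coarsening} of $v$ is a valuation $v_1$ with $\Oo_v\subseteq\Oo_{v_1}$; then also $\mm_{v_1}\subseteq\mm_v$.

We use the following standard facts, for which see \cite{EP}.
\begin{enumerate}
\item[(V1)] A valuation extends to every field extension, and algebraic extensions preserve the rank. If $N/M$ is normal, then $\Aut(N/M)$ acts transitively on the extensions $w$ to $N$ of a given valuation on $M$. The stabilizer $D_w$ of $w$, its {\em decomposition group}, maps onto $\Aut(Nw/Mw)$.
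\item[(V2)] The henselization $M^h$ is an immediate extension of $M$, and it embeds over $M$ into every henselian extension of $M$. In rank one, $M$ is dense in $M^h$. If $N/M$ is Galois, then the fixed field of $D_w$ is $N\cap M^h$, where $M^h$ is formed with respect to an extension of $w$ to the algebraic closure.
\item[(V3)] If $N/M$ is finite Galois, then $|D_w|=p^m\,(wN:wM)\,[Nw:Mw]$ for some $m\geq0$. A henselian field with value group $\mathbb{Z}$ has no proper finite separable immediate extension.
\item[(V4)] Algebraic extensions and coarsenings of henselian valuations are henselian.
\end{enumerate}
For $p>1$ we put $\wp(z)=z^p-z$. This map is additive, and Hensel's lemma gives
\begin{equation}\label{eq:hensel}
 \mm_v\subseteq\wp(K)\quad\text{if $(K,v)$ is henselian.}
\end{equation}
The next two lemmas are also well known.

\begin{lemma}\label{lem:section}
Let $(K,v)$ be perfect and henselian. Then every subfield of $\Oo_v$ is contained in a perfect subfield $\ell$ of $K$ such that $v$ is $\ell$-rational.
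\end{lemma}

\begin{proof}
Enlarge the given field to a maximal subfield $\ell$ of $\Oo_v$. Since $\Oo_v$ is integrally closed, $\ell$ is relatively algebraically closed in $K$, and hence perfect. If the residue of some $b\in\Oo_v$ were transcendental over $\ell$, then $\ell(b)$ would be a larger subfield of $\Oo_v$. So $Kv/\ell$ is separable algebraic. By Hensel's lemma, each element of $Kv$ lifts to an element of $K$ that is algebraic over $\ell$, and so lies in $\ell$.
\end{proof}

\begin{definition}
Let $S(K)$ be the set of valuations on $K$ up to equivalence, with the {\em patch topology}: the basic neighbourhoods of $v$ are the sets
$$
 U_B(v)=\{w\in S(K)\;:\;\Oo_w\cap B=\Oo_v\cap B\},\qquad B\subseteq K\text{ finite}.
$$
\end{definition}

The valuation rings form a closed subset of $\{0,1\}^K$, so $S(K)$ is compact and Hausdorff.

\begin{lemma}\label{lem:open}
If $N/M$ is Galois, then the restriction map $\rho:S(N)\to S(M)$ is open.
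\end{lemma}

\begin{proof}
Let $U\subseteq S(N)$ be open. By (V1), $\rho$ is surjective and $\rho^{-1}(\rho(U))$ is the union of the Galois translates of $U$. The complement of this union is compact, so its image $S(M)\setminus\rho(U)$ under the continuous map $\rho$ is closed.
\end{proof}

\section{Model theory of valued fields}

\noindent
We work in the language of rings with a predicate $\Oo$ for the valuation ring. We write $\ThE(K,v)$ for the set of existential sentences true in $(K,v)$, and $\ThE(K,v,k)$ if parameters from a subfield $k$ are allowed. Both the relation $v(a)\leq v(b)$ and its negation are existential, being given by
$$
 \exists z\,(z\in\Oo\wedge az=b)\qquad\text{and}\qquad b\neq0\wedge\big(a=0\vee\exists z\,(z\notin\Oo\wedge az=b)\big).
$$
Hence so are the conditions $a\in\mm_v$ and $a\notin\mm_v$.

The language of \cite{AF} has additional sorts for the value group and the residue field. This makes no difference. Represent values by elements of $K$, and residues by elements of $\Oo_v$. Then each atomic formula in the additional sorts becomes a boolean combination of relations $v(a)\leq v(b)$. So existential sentences can be effectively translated from either language to the other.

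\begin{lemma}\label{lem:embed}
Let $(\ell,v)$ and $(L,w)$ be valued fields with a common subfield $k$. Suppose that $w$ is nontrivial and $\ThE(\ell,v,k)\subseteq\ThE(L,w,k)$. Then $(\ell,v)$ embeds over $k$ into some $(L^*,w^*)\succeq(L,w)$ such that $w^*$ has a nontrivial coarsening which is trivial on the image of $\ell$.
\end{lemma}

\begin{proof}
By compactness, $(\ell,v)$ embeds over $k$ into an elementary extension $(L^*,w^*)$. By compactness again, we may assume that some element of $w^*L^*$ is greater than all elements of $v\ell$. The convex hull of $v\ell$ is then a proper convex subgroup of $w^*L^*$, and we take the corresponding coarsening.
\end{proof}

\begin{lemma}[{\bf Composition}]\label{lem:compose}
Let $(K,v)$ and $(L,w)$ have a common valued subfield $\ell$. Let $v_1$ be an $\ell$-rational coarsening of $v$, and let $w_1$ be a coarsening of $w$ that is trivial on $\ell$. If $\ThE(K,v_1,\ell)\subseteq\ThE(L,w_1,\ell)$, then $\ThE(K,v,\ell)\subseteq\ThE(L,w,\ell)$.
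\end{lemma}

\begin{proof}
Suppose that $(K,v)\models\psi(\mathbf{a})$, where $\psi$ is a boolean combination of formulas $f_j=0$ and $f_j\in\Oo$, with finitely many polynomials $f_j$ over $\ell$. For each $j$, either
$$
 f_j(\mathbf{a})\notin\Oo_{v_1},\qquad\text{or}\qquad f_j(\mathbf{a})-c_j\in\mm_{v_1}\text{ for some }c_j\in\ell.
$$
By assumption, some tuple $\mathbf{b}$ from $L$ satisfies the same conditions with respect to $w_1$, with the same $c_j$, and is a zero of exactly the same $f_j$ as $\mathbf{a}$. In the first case, $f_j(\mathbf{a})\notin\Oo_v$ and $f_j(\mathbf{b})\notin\Oo_w$. In the second case,
$$
 f_j(\mathbf{a})\in\Oo_v\iff c_j\in\Oo_v\iff c_j\in\Oo_w\iff f_j(\mathbf{b})\in\Oo_w.
$$
Thus $(L,w)\models\psi(\mathbf{b})$.
\end{proof}

\section{Monomial valuations}\label{sec:monomial}

\noindent
In this section $(\Omega,v)$ is an algebraically closed valued field with $v\Omega\subseteq\mathbb{R}$, and $C$ is an algebraically closed subfield with $vC\neq0$ and $Cv=\Omega v$. So $vC$ is divisible and dense in $\mathbb{R}$. We fix $x\in\Omega\setminus C$ and assume that we are in one of two cases, for each of which we define a set $J$ of exponents.
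\begin{enumerate}
\item[(I)] $C(x)/C$ is immediate. Let $J=\{0,1,2,\dots\}$.
\item[(II)] $v(x)\notin vC$. Let $J$ be the group of rational numbers with denominator prime to $p$, and fix a compatible system of roots $(x^i)_{i\in J}$ in $\Omega$.
\end{enumerate}
Let $R=C[x^i:i\in J]$, let $M$ be its field of fractions, and let $M^h\subseteq\Omega$ be the henselization of $(M,v)$. In case (II), nonzero terms $cx^i$ with distinct exponents have distinct values, so the value of an element of $R$ is the least value of its terms.

\begin{lemma}\label{lem:dense}
The ring $R$ is dense in $M^h$. For every finite Galois extension $N\subseteq\Omega$ of $M$, the decomposition group of $v$ in $\Gal(N/M)$ is a $p$-group.
\end{lemma}

\begin{proof}
For $0\neq f\in R$ there is $r\in R^\times$ with $v(1-f/r)>0$: in case (I) a suitable constant, and in case (II) the term of $f$ of least value. Since $vM\subseteq\mathbb{R}$, the series $r^{-1}\sum_{j\geq0}(1-f/r)^j$ converges to $1/f$. So $R$ is dense in $M$, and hence in $M^h$ by (V2).

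The field $Mv=Cv$ is algebraically closed. The group $vM$ is $vC$ or $vC+Jv(x)$, so it is divisible by every prime other than $p$. The second claim now follows from (V3).
\end{proof}

\begin{definition}
In case (I), choose $a\in C$ and put $y=x-a$ and $\gamma=v(y)\in vC$. In case (II), put $y=x$ and choose any $\gamma\in vC$. The formula
$$
 u\Big(\sum_{i\in J}c_iy^i\Big)=\min_{c_i\neq0}\,\big(v(c_i)+i\gamma,\;-i\big)\qquad(c_i\in C)
$$
defines a valuation $u$ on $M$ with values in the lexicographic product $vC\times\mathbb{Q}$. We call the valuations obtained in this way {\em monomial}.
\end{definition}

We identify $vC$ with $vC\times\{0\}$, so that $u$ agrees with $v$ on $C$. Distinct terms have distinct values under $u$, so $Mu=Cv$. The value group $uM$ is $vC\times\mathbb{Z}$ in case (I) and $vC\times J$ in case (II). In particular, $u$ has rank two.

\begin{lemma}\label{lem:approx}\leavevmode
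\begin{enumerate}
\item[(a)] Every neighbourhood of $v$ in $S(M)$ contains a monomial valuation.
\item[(b)] Let $\sigma\in\Aut(\Omega)$ satisfy $\sigma C=C$, $\sigma x=x$ and $v\circ\sigma=v$. Then $\sigma M=M$, and $u\circ\sigma=u$ for every monomial valuation $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (I). The group $M^\times$ is generated by $C^\times$ and the elements $x-b$ with $b\in C$. Write $x-b=y+(a-b)$. Distinguishing whether $v(a-b)<\gamma$ or not, we find that
$$
 u(x-b)=\begin{cases}v(x-b)&\text{if }v(x-b)<\gamma,\\ (\gamma,-1)&\text{otherwise.}\end{cases}
$$
Since $v(x-\sigma b)=v(x-b)$, this proves (b). Since $C(x)/C$ is immediate, for each $b\in C$ there is $c\in C$ with $v(x-b-c)>v(x-b)$. So, given finitely many $b\in C$, we can choose $a$ such that $\gamma=v(x-a)$ exceeds all the $v(x-b)$. Thus $u$ can be made to agree with $v$ on any finite subset of $M$, which proves (a).

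Case (II). Here $\sigma$ multiplies each $x^i$ by a root of unity, which gives (b). For (a), write finitely many given elements of $M^\times$ as quotients of elements of $R$. It suffices that $u$ and $v$ order the finitely many terms occurring in these in the same way. For two terms with the same exponent this is automatic. Two terms with different exponents satisfy a strict inequality $v(c)+iv(x)<v(c')+jv(x)$, and this persists if $v(x)$ is replaced by a sufficiently close $\gamma\in vC$.
\end{proof}

\begin{lemma}[{\bf Artin--Schreier equations stay unsolvable}]\label{lem:AS}
Let $p>1$ and $g\in R\setminus\wp(M^h)$. There is a neighbourhood $V$ of $v$ in $S(M)$ such that, for every monomial $u\in V$ and every immediate extension $M'$ of $(M,u)$, we have $g\notin\wp(M')$.
\end{lemma}

\begin{proof}
Let $u$ be monomial, and expand $g$ in powers of the corresponding $y$. We have $C=\wp(C)$, and $cy^{pi}\equiv c^{1/p}y^i$ modulo $\wp(R)$. So $g$ is congruent modulo $\wp(R)$ to an element
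$$
 g^*=\sum_{i\in J\setminus pJ}c_iy^i
$$
that depends only on $g$ and $y$. As $g^*\notin\wp(M^h)$, \eqref{eq:hensel} shows that $v(c_iy^i)\leq0$ for some $i\in J\setminus pJ$.

In case (I) we have $i>0$, so $u(g^*)\leq u(c_iy^i)=(v(c_iy^i),-i)<0$. Here we take $V=S(M)$. In case (II) we have $v(c_ix^i)\neq0$, so $v(g^*)<0$. Since $y=x$, the element $g^*$ is now independent of $u$, and we take $V=U_{\{g^*\}}(v)$.

In both cases $u(g^*)<0$ if $u\in V$. If $g^*=\wp(z)$ with $z\in M'$, it follows that $u(z)<0$ and $u(g^*)=p\,u(z)\in p\,uM$. This is impossible, because the second coordinate of $u(g^*)$ is $-j$ for some $j\in J\setminus pJ$.
\end{proof}

\section{The deformation of rational valuations}

\noindent
We first show that monomial valuations lift uniquely near $v$. The lift then inherits the symmetries of $v$, and this forces it to be rational.

\begin{lemma}[{\bf Unique lifting}]\label{lem:lift}
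In the setting of Section \ref{sec:monomial}, let $N\subseteq\Omega$ be a finite Galois extension of $M$. There is a neighbourhood $U$ of $v$ in $S(N)$ that contains at most one extension of each monomial valuation.
\end{lemma}

\begin{proof}
Let $G=D_v\subseteq\Gal(N/M)$. Since $S(N)$ is Hausdorff, there is a neighbourhood $U$ of $v$ such that
\begin{equation}\label{eq:separate}
 w\circ\sigma\notin U\quad\text{for all }w\in U\text{ and }\sigma\in\Gal(N/M)\setminus G.
\end{equation}

Let $P$ be a maximal proper subgroup of $G$ (there is none if $p=1$). By Lemma \ref{lem:dense}, $G$ is a $p$-group, so $P$ is normal of index $p$. Hence $N^P=N^G(z_P)$ for some $z_P\notin N^G$ with $\wp(z_P)\in N^G=N\cap M^h$. None of the elements of $z_P+\mathbb{F}_p$ lies in $M^h$, so $\wp(z_P)\notin\wp(M^h)$. By Lemma \ref{lem:dense} there is $g_P\in R$ with $v(\wp(z_P)-g_P)>0$, and then $g_P\notin\wp(M^h)$ by \eqref{eq:hensel}. Let $V_P$ be the neighbourhood that Lemma \ref{lem:AS} provides for $g_P$. We shrink $U$ so that, for each of the finitely many $P$ and all $w\in U$,
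\begin{equation}\label{eq:close}
 w(\wp(z_P)-g_P)>0\quad\text{and}\quad w|_M\in V_P.
\end{equation}

Now let $w\in U$ extend a monomial valuation $u$. By \eqref{eq:separate}, $D_w\subseteq G$. Suppose that $D_w\neq G$. Then $D_w\subseteq P$ for some $P$. By (V2), $z_P$ lies in the henselization $M'$ of $(M,u)$, formed with respect to an extension of $w$. By \eqref{eq:close} and \eqref{eq:hensel} we get $g_P\in\wp(M')$, which contradicts $u\in V_P$. Therefore $D_w=G$.

By (V1), any extension of $u$ in $U$ has the form $w\circ\sigma$ with $\sigma\in\Gal(N/M)$. By \eqref{eq:separate}, $\sigma\in G=D_w$, so $w\circ\sigma=w$.
\end{proof}

\begin{proposition}[{\bf Main Proposition}]\label{prp:main}
Let $k$ be perfect, let $K/k$ be finitely generated of transcendence degree $n\geq2$, and let $v$ be a $k$-rational valuation of rank one on $K$. Then every neighbourhood of $v$ in $S(K)$ contains a $k$-rational valuation of rank two.
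\end{proposition}

\begin{proof}
Extend $v$ to a real valuation on an algebraic closure $\Omega$ of $K$. This extension is $\bar k$-rational, where $\bar k$ is the algebraic closure of $k$ in $\Omega$. Choose a transcendence basis $x_1,\dots,x_n$ of $K/k$ with $v(x_1)\neq0$. Let $E=k(x_1,\dots,x_{n-1})$, and let $C$ be the algebraic closure of $E$ in $\Omega$. Then $vC\neq0$ and $Cv=\Omega v$. If $vK\subseteq vC$, then $v\Omega=vC$, and $x=x_n$ is as in case (I) of Section \ref{sec:monomial}. Otherwise we choose $x\in K^\times$ with $v(x)\notin vC$, which is case (II). Let $M$ be the corresponding field.

In both cases $K/E(x)$ is finite. Let $K_0/E(x)$ be its maximal separable subextension. The restriction $S(K)\to S(K_0)$ is a homeomorphism that preserves ranks. As $k$ is perfect, a valuation on $K$ is $k$-rational if and only if its restriction to $K_0$ is. So we may assume that $K=K_0$. Let $N$ be the compositum of $M$ with the Galois closure of $K/E(x)$. Then $N/M$ is finite Galois and $K\subseteq N$.

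Let $H=\{\sigma\in\Aut(\Omega/K):v\circ\sigma=v\}$ be the decomposition group of $v$ over $K$. Since $Kv=k$, (V1) shows that
\begin{equation}\label{eq:onto}
 \text{the restriction }H\longrightarrow\Gal(\bar k/k)\text{ is surjective.}
\end{equation}
Every $\sigma\in H$ fixes $E(x)$ pointwise. So Lemma \ref{lem:approx}(b) applies to $\sigma$, and $\sigma N=N$.

Choose a finite set $B\subseteq N$ such that $U=U_B(v)\subseteq S(N)$ is as in Lemma \ref{lem:lift} and restricts into the given neighbourhood in $S(K)$. Since $N/K$ is algebraic, the orbits of $H$ on $N$ are finite. So we may enlarge $B$ to be stable under $H$, and then $U$ is stable under $H$ as well. By Lemma \ref{lem:open} and Lemma \ref{lem:approx}(a), some $w\in U$ extends a monomial valuation $u$. For $\sigma\in H$, the valuation $w\circ\sigma$ also lies in $U$, and it extends $u\circ\sigma=u$. By uniqueness,
$$
 w\circ\sigma=w\quad\text{for all }\sigma\in H.
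$$

Since $N$ is algebraic over both $M$ and $K$, the restriction $w|_K$ has rank two. It remains to see that it is $k$-rational. The valuation $w$ is trivial on $\bar k\subseteq C$, and $Nw$ is algebraic over $Mu=\bar k$, so $w$ is $\bar k$-rational. Given $b\in K\cap\Oo_w$, let $c$ be the unique element of $\bar k$ with $w(b-c)>0$. For $\sigma\in H$ we have $w(b-\sigma c)=w(\sigma(b-c))>0$, and hence $\sigma c=c$. As $k$ is perfect, \eqref{eq:onto} gives $c\in k$.
\end{proof}

\section{The transfer of existential sentences}

\begin{theorem}[{\bf Transfer over a perfect field}]\label{thm:transfer}
Let $(K,v)$ and $(L,w)$ be valued fields with a common perfect subfield $k$. Suppose that $v$ is $k$-rational, and that $w$ is henselian, nontrivial, and trivial on $k$. Then
$$
 \ThE(K,v,k)\subseteq\ThE(L,w,k).
$$
\end{theorem}

\begin{proof}
A sentence $\phi\in\ThE(K,v,k)$ already holds in the subfield generated over $k$ by a tuple of witnesses. So it suffices to treat the case that $n=\mathrm{trdeg}(K/k)$ is finite. We use induction on $n$, for all $k$, $K$ and $L$ at once. Fix $\phi$, and assume as we may that $K/k$ is finitely generated. If $v$ is trivial, then $K=k$ and there is nothing to prove. This covers $n=0$, and from now on $v$ is nontrivial.

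Let $n=1$. Then $v$ is discrete. Let $t$ be a uniformizer. The finite extension $K/k(t)$ is immediate. It is also separable, since $k$ is perfect and, if $p>1$, $t\notin K^p$. By (V3), $K\subseteq k(t)^h$. Sending $t$ to any nonzero element of $\mm_w$ defines an embedding of valued fields $k(t)\to L$ over $k$, and this extends to $k(t)^h$ by (V2). So $(L,w)\models\phi$.

Let $n\geq2$. Whether a given tuple witnesses $\phi$ depends only on $\Oo_v\cap B$, for a finite set $B\subseteq K$. Therefore, by Proposition \ref{prp:main}, we may assume that $v$ has rank at least two. We then replace $K$ by the perfect hull of its henselization. This preserves $n$, the rank, $k$-rationality and the truth of $\phi$.

Choose a coarsening $v_1$ with $\Oo_v\subsetneq\Oo_{v_1}\subsetneq K$. By (V4) and Lemma \ref{lem:section}, $v_1$ is $\ell$-rational for a perfect field $\ell$ with $k\subseteq\ell\subseteq K$. Now $v_1$ is trivial on $\ell$ but not on $K$. Also $v$ is trivial on $k$ but not on $\ell$, as otherwise $\Oo_{v_1}=\ell+\mm_{v_1}\subseteq\Oo_v$. So neither $K/\ell$ nor $\ell/k$ is algebraic, and both have transcendence degree less than $n$.

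The induction hypothesis for $\ell/k$ gives $\ThE(\ell,v,k)\subseteq\ThE(L,w,k)$. By Lemma \ref{lem:embed}, after replacing $(L,w)$ by an elementary extension, we may assume that $(\ell,v)$ is a valued subfield of $(L,w)$, and that $w$ has a nontrivial coarsening $w_1$ that is trivial on $\ell$. By (V4), $w_1$ is henselian. So the induction hypothesis for $K/\ell$ gives
$$
 \ThE(K,v_1,\ell)\subseteq\ThE(L,w_1,\ell),
$$
and Lemma \ref{lem:compose} shows that $(L,w)\models\phi$.
\end{proof}

\section{The existential theory and its decidability}

\noindent
For sentences without parameters, the Frobenius map takes care of imperfect residue fields. This yields the existential AKE principle of \cite[Theorem 7.1]{AF}.

\begin{theorem}\label{thm:AKE}
Let $(K,v)$ and $(L,w)$ be equicharacteristic henselian nontrivially valued fields. Then
$$
 \ThE(K,v)\subseteq\ThE(L,w)\iff\ThE(Kv)\subseteq\ThE(Lw).
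$$
\end{theorem}

\begin{proof}
$(\Longrightarrow)$ An existential sentence about the residue field is an existential sentence of the three-sorted language.

$(\Longleftarrow)$ By compactness, after replacing $(L,w)$ by an elementary extension, we may assume that $Kv$ embeds into $Lw$. The perfect hulls $K^{\rm perf}$ and $L^{\rm perf}$ are henselian, with residue fields $(Kv)^{\rm perf}$ and $(Lw)^{\rm perf}$. By Lemma \ref{lem:section}, the valuation of $K^{\rm perf}$ is $k$-rational for a subfield $k\cong(Kv)^{\rm perf}$. By the same lemma, $L^{\rm perf}$ contains a trivially valued copy of $(Lw)^{\rm perf}$, and hence one of $k$.

Let $\phi\in\ThE(K,v)$. Then $\phi$ holds in $K^{\rm perf}$, and so in $L^{\rm perf}$ by Theorem \ref{thm:transfer}. A tuple of witnesses lies in $L^{1/p^m}$ for some $m$. The map $a\mapsto a^{p^m}$ is an isomorphism of valued fields $L^{1/p^m}\to L$, and $\phi$ has no parameters. Thus $(L,w)\models\phi$.
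\end{proof}

We can now deduce Theorem \ref{thm:intro}.

\begin{corollary}[{\bf $\exists$-completeness}]\label{cor:complete}
For every field $F$ and every existential sentence $\phi$, either $T_F\models\phi$ or $T_F\models\neg\phi$.
\end{corollary}

\begin{proof}
If $(K,v)$ and $(L,w)$ are models of $T_F$, then $\ThE(Kv)=\ThE(F)=\ThE(Lw)$. By Theorem \ref{thm:AKE}, $\phi$ holds in both or in neither.
\end{proof}

\begin{corollary}\label{cor:decidable}
For an equicharacteristic henselian nontrivially valued field $(K,v)$, the set $\ThE(K,v)$ is decidable if and only if $\ThE(Kv)$ is. In particular, the existential theory of the valued field $\mathbb{F}_q((t))$ is decidable.
\end{corollary}

\begin{proof}
If $\ThE(Kv)$ is decidable, then $T_{Kv}$ is recursively axiomatized. By Corollary \ref{cor:complete}, a search through all proofs from $T_{Kv}$ finds a proof of $\phi$ or of $\neg\phi$. The converse follows by restricting to sentences about the residue field.
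\end{proof}

\begin{remark}
A field $k$ is {\em large} if it is existentially closed in $k((t))$. Taking $L=k((t))$ in Theorem \ref{thm:transfer}, we also recover Kuhlmann's theorem that a perfect large field $k$ is existentially closed in every extension with a $k$-rational valuation \cite[Theorem 17]{Ku04}.

The same statement for arbitrary large fields is the hypothesis (R4) of \cite{ADF}. It implies that the existential theory of $\mathbb{F}_q((t))$ is decidable even with a constant for $t$, which is the setting of \cite{DS}. Our argument does not prove (R4): for imperfect $k$, invariance under $H$ shows only that the new residue field is purely inseparable over $k$.
\end{remark}

\end{document}
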